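\documentclass[12pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{Froslemma}{Frostman Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\dH{\dim_{\mathcal H}}
\def\R{\mathbb R}
\def\Ex{\mathbb E}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{A short proof of Liu's pinned distance theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that $s$-dimensional Frostman measures on $\R^d$ obey
$$\int_{S^{d-1}}|\widehat\nu(r\omega)|^2\,d\omega\lesssim r^{-\beta(s)+\epsilon}.$$
A theorem of Liu says that if $\dH(E)+\beta(s)>d$, then the distances from $x$
to $E$ form a set of positive length for all $x$ outside a set of dimension at
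most $s$. We give a short proof that uses neither Liu's $L^2$-identity nor an
imported weighted restriction estimate. When the decay is stated in terms of
energy, the proof consists of the Fourier transform of one radial measure and
one application of Cauchy--Schwarz. A brief argument with random translations
shows that the estimate displayed above is also enough, even if its constant
depends on $\nu$. The identity is recovered in the Appendix.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Falconer distance conjecture and spherical averages}
Let $E\subset\R^d$, $d\ge2$, be a Borel set. Falconer's problem (\cite{Fal85})
asks whether $\dH(E)>\frac d2$ forces
$$\Delta(E)=\{|x-y|:x,y\in E\}$$
to have positive Lebesgue measure. The classical approach, due to Mattila
(\cite{Mat87}), goes through the spherical averages
$$\sigma_r(\nu)=\int|\widehat\nu|^2\,d\omega_r,$$
where $\omega_r$ is the uniform probability measure on $rS^{d-1}$.

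Call a compactly supported finite positive measure $\nu$ \emph{$s$-Frostman} if
$\nu(B(x,\rho))\lesssim\rho^s$ for all $x\in\R^d$ and $\rho>0$, and write
$I_s(\nu)=\iint|x-y|^{-s}\,d\nu(x)\,d\nu(y)$. We quote two textbook facts.

\begin{Froslemma}[\cite{Mat15}, Theorems 2.7 and 2.8]
If $A\subset\R^d$ is Borel and $0<s<\dH(A)$, then some compact subset of $A$
supports an $s$-Frostman probability measure $\nu$ with $I_s(\nu)<\infty$.
\end{Froslemma}

The second is the energy formula (\cite{Mat15}, Theorem 3.10). For compactly
supported finite positive measures it reads, in polar coordinates,
\begin{equation}\label{energy}
I_s(\nu)=c_{d,s}\int_0^\infty\sigma_r(\nu)\,r^{s-1}\,dr,\qquad 0<s<d.
\end{equation}

A \emph{spherical average estimate} at $s\in(0,d]$ is the statement that, for
every $s$-Frostman measure $\nu$ and every $\epsilon>0$,
\begin{equation}\label{decay}
\sigma_r(\nu)\lesssim_{\nu,\epsilon}r^{-\beta(s)+\epsilon},\qquad r\ge1.
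\end{equation}
It is known with $\beta(s)=s$ for $s\le\frac{d-1}2$ (Mattila \cite{Mat87}),
with $\beta(s)=\frac{d+2s-2}4$ for $\frac d2\le s\le\frac d2+1$ (Wolff
\cite{Wol99}, Erdo\u{g}an \cite{Erd05}), and with $\beta(s)=\frac{(d-1)s}d$ for
$\frac d2<s<d$ (Du and Zhang \cite{DZ19}). Such estimates are often stated, as
in \cite{Mat87}, \cite{Wol99}, \cite{Mat15} and \cite{Har21}, in the
\emph{energy form}: for all positive measures $\nu$ on the unit ball,
\begin{equation}\label{decay-energy}
\sigma_r(\nu)\lesssim_\epsilon r^{-\beta(s)+\epsilon}I_s(\nu),\qquad r\ge1.
\end{equation}

\subsection{Pinned distance problem}
Now fix one endpoint and consider
$$\Delta_x(E)=\{|x-y|:y\in E\}.$$
Peres and Schlag (\cite{PS00}) showed that the pins $x$ with $|\Delta_x(E)|=0$
form a set of dimension at most $d+1-\dH(E)$. Liu then found that spherical
averages control this exceptional set. His theorem is the one we reprove.

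\begin{theorem}[\cite{Liu19}, Theorem 1.4]\label{main}
Let $E\subset\R^d$, $d\ge2$, be a Borel set, and assume \eqref{decay} for every
$s$ at which $\beta$ is defined. Then
\begin{equation}\label{exceptional}
\dH(\{x\in\R^d:|\Delta_x(E)|=0\})\le\inf\{s:\dH(E)+\beta(s)>d\}.
\end{equation}
Moreover, if $\dH(E)+\beta(\dH(E))>d$, then $|\Delta_x(E)|>0$ for some $x\in E$.
\end{theorem}

The Borel assumption is implicit in \cite{Liu19}, where Frostman's lemma is
applied to $E$. The function $\beta$ is arbitrary. The Wolff--Erdo\u{g}an
exponent gives a good pin in $E$ when $\dH(E)>\frac d2+\frac13$, and the
Du--Zhang exponent gives one when $\dH(E)>\frac{d^2}{2d-1}$.

\begin{remark}
Lower pinned thresholds have since been reached by methods that go beyond
\eqref{decay}; see \cite{GIOW20}, \cite{DORZ23}, \cite{GLW26}. Proofs of the
unpinned conjecture have recently been presented in \cite{OAI26} and
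\cite{ILLLR26}. None of this work is used here.
\end{remark}

\subsection{Associated radial measures}
The proof in \cite{Liu19} starts from the distance measure on $\Delta_x(E)$ and
writes it as a limit of spherical means of smooth functions. These are
transformed by the identity
\begin{equation}\label{identity}
\int_0^\infty|\omega_r*f(x)|^2\,r^{d-1}dr
=\int_0^\infty|\widehat{\omega_r}*f(x)|^2\,r^{d-1}dr,
\end{equation}
which is established by a group action argument. The right side is then bounded
by a weighted $L^2$ estimate on annuli. That estimate is quoted from within the
proofs of Wolff and Erdo\u{g}an, and is transferred from annuli to spheres.

We work instead with a radial measure on $\R^d$, whose Fourier transform is
explicit. This gives the following criterion with no regularization.

\begin{proposition}\label{criterion}
Let $\mu$ be a probability measure with compact support $K\subset\R^d$, and put
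$$u_r=\mu*\widehat{\omega_r},\qquad J(x)=\int_1^\infty u_r(x)^2\,r^{d-1}dr.$$
If $J(x)<\infty$, then $|\Delta_x(K)|>0$.
\end{proposition}

Note that $u_r(x)$ is real, bounded by $1$ in modulus, and continuous in
$(r,x)$. In particular $J$ is a Borel function.

To bound $\int J\,d\lambda$ for a Frostman measure $\lambda$ on the pins, we
apply the decay estimate to the measure $u_r\lambda$. Lemma \ref{weights} allows
this. Under \eqref{decay-energy} the lemma takes two lines, and the entire proof
of \eqref{exceptional} fits on a page. The remainder of Section
\ref{sec-lemmas} obtains the theorem from \eqref{decay} alone, so that nothing
has to be known about how the decay was proved.

The strategy of bounding $\int J\,d\lambda$ one radius at a time is Liu's. The
formula behind Proposition \ref{criterion} is the classical one for the Fourier
transform of a radial measure. It also underlies \cite{Mat87}, and Harris
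(\cite{Har21}) observed that \eqref{identity} follows formally from an identity
of Mattila by inserting Dirac masses. Lemma \ref{weights} is a dual form of
\cite[Lemma 3.2]{Liu19}. That it follows from the energy form is known; see
\cite[Lemma 1.1]{Har21}, where this is traced to Barcel\'o, Bennett, Carbery and
Rogers (\cite{BBCR11}). Our two-line proof of that case is Schur's test. We have
not seen the deduction from \eqref{decay} elsewhere, but the device of adding
random translates of a small set is borrowed from Stein's maximal principle
(\cite{Ste61}), and the passage from sets to functions is standard.

\vskip.125in
{\bf Notation.} We write $X\lesssim Y$ if $X\le CY$. The constant may depend on
$d$, on the exponents, and on measures that have been fixed, but never on $r$,
the function $g$ or the set $A$ below. Lebesgue measure is $|\cdot|$, the side
length of a cube $Q$ is $\ell(Q)$, and
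$\widehat\nu(\xi)=\int e^{-2\pi ix\cdot\xi}\,d\nu(x)$. We set
$\omega_0=\delta_0$.

\section{Proof of Proposition \ref{criterion}}
Consider the probability measure
$$\mu_x=\int\omega_{|x-y|}\,d\mu(y)$$
on $\R^d$. It is carried by the compact set $\{z:|z|\in\Delta_x(K)\}$. Since
$\widehat{\omega_1}$ is radial, we have
$\widehat{\omega_1}(|z|\xi)=\widehat{\omega_1}(|\xi|z)$, and therefore
\begin{equation}\label{formula}
\widehat{\mu_x}(\xi)=\int\widehat{\omega_1}(|x-y|\,\xi)\,d\mu(y)
=\int\widehat{\omega_{|\xi|}}(x-y)\,d\mu(y)=u_{|\xi|}(x).
\end{equation}
If $J(x)<\infty$, then $\widehat{\mu_x}\in L^2(\R^d)$, so $\mu_x$ has a density.
Thus $\{z:|z|\in\Delta_x(K)\}$ has positive volume, which means that
$|\Delta_x(K)|>0$.\qed

\section{Two lemmas on Frostman measures}\label{sec-lemmas}

\begin{lemma}\label{weights}
Assume \eqref{decay} or \eqref{decay-energy} at $s$. Let $0<b<\beta(s)$, and let
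$\lambda$ be $t$-Frostman with $s<t\le d$. Then for every bounded real Borel
function $g$,
$$\sigma_r(g\lambda)\lesssim r^{-b}\int g^2\,d\lambda,\qquad r\ge1.$$
\end{lemma}

Since $\sigma_r^{1/2}$ is a translation-invariant seminorm, we may assume, after
splitting into finitely many pieces, that $g\ge0$ and that $\lambda$ lives in
the unit ball.

\begin{proof}[Proof under \eqref{decay-energy}]
As $t>s$, the potential $\int|x-y|^{-s}\,d\lambda(y)$ is bounded. From
$2g(x)g(y)\le g(x)^2+g(y)^2$ we get
\begin{equation}\label{schur}
I_s(g\lambda)\le\iint g(x)^2\,|x-y|^{-s}\,d\lambda(y)\,d\lambda(x)
\lesssim\int g^2\,d\lambda.
\end{equation}
Now apply \eqref{decay-energy} to $g\lambda$.
\end{proof}

To use \eqref{decay}, we first write it in homogeneous form. Let
$[\nu]_s=\sup_Q|\nu|(Q)/\ell(Q)^s$, where $|\nu|$ is the variation of $\nu$ and
$Q$ runs over half-open dyadic cubes of side at most $1$. Then for $a<\beta(s)$
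and all $\nu$ supported in a fixed compact set,
\begin{equation}\label{uniform}
\sigma_r(\nu)\lesssim r^{-a}\,[\nu]_s^2,\qquad r\ge1.
\end{equation}
This is the uniform boundedness principle. Indeed, the signed measures on that
set with $[\nu]_s<\infty$ form a Banach space, and the continuous seminorms
$r^{a/2}\sigma_r^{1/2}$ are pointwise bounded on it, by \eqref{decay} applied to
$\nu^+$ and $\nu^-$.

\begin{proof}[Proof of Lemma \ref{weights} under \eqref{decay}]
Fix $a\in(b,\beta(s))$. Multiply $\lambda$ by a constant so that
$\lambda(\R^d)\le1$ and $\lambda(Q)\le\ell(Q)^t$ for all cubes $Q$. We claim
that for every Borel set $A$,
\begin{equation}\label{mass}
\sigma_r(\lambda|_A)\lesssim r^{-a}\lambda(A).
\end{equation}
We may suppose $\lambda(A)>0$. Put $\nu=\lambda|_A$ and
$N=\lfloor1/\lambda(A)\rfloor$. Take $z_1,\dots,z_N$ independent and uniform in
$[0,1]^d$, and let $\eta=\sum_j\nu(\cdot-z_j)$. By independence,
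$$\Ex|\widehat\eta(\xi)|^2
=\Big(N+N(N-1)\big|\Ex e^{-2\pi iz_1\cdot\xi}\big|^2\Big)|\widehat\nu(\xi)|^2
\ge N|\widehat\nu(\xi)|^2.$$
So \eqref{uniform} gives $N\sigma_r(\nu)\lesssim r^{-a}\,\Ex[\eta]_s^2$, and
\eqref{mass} will follow from $\Ex[\eta]_s^2\lesssim1$.

For a cube $Q$ of side $\ell\le1$, the independent variables
$\ell^{-t}\nu(Q-z_j)$ lie in $[0,1]$. By Fubini their means are at most
$\ell^{d-t}\lambda(A)\le1/N$. Since $e^y\le1+2y$ on $[0,1]$,
$$\Ex\exp\big(\ell^{-t}\eta(Q)\big)\le(1+2/N)^N\le e^2.$$
Hence $\Ex\,\eta(Q)^p\le e^2p!\,\ell^{tp}$ for every positive integer $p$.
Choose $p\ge2$ with $p(t-s)>d$, and sum over the dyadic cubes that meet
$\supp\lambda+[0,1]^d$:
$$\Ex[\eta]_s^p\le\sum_Q\ell(Q)^{-sp}\,\Ex\,\eta(Q)^p
\lesssim\sum_{k\ge0}2^{kd}\,2^{-kp(t-s)}\lesssim1.$$
This proves \eqref{mass}.

Let $\theta=b/a\in(0,1)$. A geometric mean of \eqref{mass} and the trivial bound
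$\sigma_r(\lambda|_A)\le\lambda(A)^2$ gives
$\sigma_r(\lambda|_A)\lesssim r^{-b}\lambda(A)^{2-\theta}$. Normalize
$\int g^2d\lambda=1$, so that $\lambda(\{g>\tau\})\le\min(1,\tau^{-2})$. By
Minkowski's inequality,
\[
\sigma_r(g\lambda)^{1/2}
\le\int_0^\infty\sigma_r(\lambda|_{\{g>\tau\}})^{1/2}\,d\tau
\lesssim r^{-b/2}\int_0^\infty\min(1,\tau^{\theta-2})\,d\tau
\lesssim r^{-b/2}.\qedhere
\]
\end{proof}

In the proof of Theorem \ref{main}, the next lemma serves only for the last
assertion, and only because we have not assumed that $\beta$ is continuous.

\begin{lemma}\label{continuity}
If \eqref{decay} holds at $s$ and $0<\delta<s$, then it holds at $s-\delta$ with
the exponent $\beta(s)-2\delta$.
\end{lemma}

\begin{proof}
Let $\nu$ be $(s-\delta)$-Frostman, and let $\nu_r$ be its convolution with the
uniform probability measure on $B(0,\frac1{10r})$. Then
$|\widehat{\nu_r}|\ge\frac12|\widehat\nu|$ on $rS^{d-1}$. A cube of side $\ell$
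has $\nu_r$-measure $\lesssim\ell^{s-\delta}$ if $\ell\ge1/r$, and
$\lesssim r^{d-s+\delta}\ell^d$ if $\ell<1/r$. So $[\nu_r]_s\lesssim r^\delta$,
and \eqref{uniform} gives
$\sigma_r(\nu)\le4\sigma_r(\nu_r)\lesssim r^{-a+2\delta}$ for every
$a<\beta(s)$.
\end{proof}

\section{Proof of Theorem \ref{main}}
Fix $s$ with $\dH(E)+\beta(s)>d$. We must show that the exceptional set has
dimension at most $s$, so we may assume $s<d$. Then $\beta(s)\le d$, since there
are singular $s$-Frostman measures and their Fourier transforms are not in
$L^2$. Choose $b$ with $d-\dH(E)<b<\beta(s)$, so that $0<d-b<\dH(E)$. By
Frostman's lemma, a compact subset of $E$ supports a probability measure $\mu$
with $I_{d-b}(\mu)<\infty$. Define $u_r$ and $J$ as in Proposition
\ref{criterion}. By that proposition, the exceptional set lies in the Borel set
$\{J=\infty\}$.

Suppose $\{J=\infty\}$ has dimension greater than $s$. Then it carries a
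$t$-Frostman probability measure $\lambda$ for some $t\in(s,d)$. Since
$u_r(x)=\int e^{2\pi ix\cdot\xi}\,\widehat\mu(\xi)\,d\omega_r(\xi)$,
Cauchy--Schwarz and Lemma \ref{weights} with $g=u_r$ give, for $r\ge1$,
$$\int u_r^2\,d\lambda
=\int\widehat\mu\;\overline{\widehat{u_r\lambda}}\,d\omega_r
\le\sigma_r(\mu)^{1/2}\sigma_r(u_r\lambda)^{1/2}
\lesssim\sigma_r(\mu)^{1/2}\,r^{-b/2}\Big(\int u_r^2\,d\lambda\Big)^{1/2}.$$
The last integral is finite, so
\begin{equation}\label{one-radius}
\int u_r^2\,d\lambda\lesssim r^{-b}\sigma_r(\mu).
\end{equation}
Integrating in $r$ and using \eqref{energy},
$$\int J\,d\lambda\lesssim\int_1^\infty\sigma_r(\mu)\,r^{d-b-1}\,dr
\lesssim I_{d-b}(\mu)<\infty.$$
This is impossible, as $J=\infty$ on the support of $\lambda$. Hence
\eqref{exceptional} holds.

Finally, suppose $\alpha=\dH(E)$ satisfies $\alpha+\beta(\alpha)>d$. Take
$\delta\in(0,\alpha)$ with $\alpha+\beta(\alpha)-2\delta>d$. By Lemma
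\ref{continuity} and what we have just proved, the exceptional set has dimension
at most $\alpha-\delta$. It therefore cannot contain $E$.\qed

\appendix
\section{Liu's identity and spherical mean estimate}
Neither statement was needed above, but both follow from the same computations.

Let $f$ be a Schwartz function. In polar coordinates one sees that the measure
$\int\omega_{|x-y|}\,f(y)\,dy$ has density $z\mapsto\omega_{|z|}*f(x)$. As in
\eqref{formula}, its Fourier transform is
$\xi\mapsto\widehat{\omega_{|\xi|}}*f(x)$. Plancherel's theorem for this pair is
\eqref{identity}.

Now assume \eqref{decay} at $s$, let $\lambda$ be $s$-Frostman, and let
$0<b<\beta(s)$. By Lemma \ref{continuity}, we may use Lemma \ref{weights} with
$(s-\delta,s)$ in place of $(s,t)$ for small $\delta$. The proof of
\eqref{one-radius}, applied to the real and imaginary parts of $f$, gives
$\int|\widehat{\omega_r}*f|^2\,d\lambda\lesssim r^{-b}\sigma_r(f)$ for $r\ge1$.
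The same bound holds for $r<1$, because
$|\widehat{\omega_r}*f|^2\le\sigma_r(f)$. With \eqref{identity} we obtain
$$\int\!\!\int_0^\infty|\omega_r*f(x)|^2\,r^{d-1}dr\,d\lambda(x)
\lesssim\int|\widehat f(\xi)|^2\,|\xi|^{-b}\,d\xi,$$
with a constant independent of $f$. This is the Sobolev bound in
\cite[Theorem 1.7]{Liu19}.

\begin{thebibliography}{99}

\bibitem{BBCR11} J.~A. Barcel\'o, J.~Bennett, A.~Carbery, and K.~M. Rogers.
On the dimension of divergence sets of dispersive equations.
\emph{Math. Ann.} 349 (2011), 599--622.

\bibitem{DORZ23} X.~Du, Y.~Ou, K.~Ren, and R.~Zhang.
New improvement to Falconer distance set problem in higher dimensions.
arXiv:2309.04103.

\bibitem{DZ19} X.~Du and R.~Zhang.
Sharp $L^2$ estimates of the Schr\"odinger maximal function in higher dimensions.
\emph{Ann. of Math.} 189 (2019), 837--861.

\bibitem{Erd05} M.~B. Erdo\u{g}an.
A bilinear Fourier extension theorem and applications to the distance set problem.
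\emph{Int. Math. Res. Not.} 2005, no.~23, 1411--1425.

\bibitem{Fal85} K.~J. Falconer.
On the Hausdorff dimensions of distance sets.
\emph{Mathematika} 32 (1985), 206--212.

\bibitem{GLW26} S.~Gan, B.~Liu, and S.~Wu.
Lebesgue measure of distance sets and $L^2$ ball inflation.
arXiv:2610.05015.

\bibitem{GIOW20} L.~Guth, A.~Iosevich, Y.~Ou, and H.~Wang.
On Falconer's distance set problem in the plane.
\emph{Invent. Math.} 219 (2020), 779--830.

\bibitem{Har21} T.~L.~J. Harris.
Low dimensional pinned distance sets via spherical averages.
arXiv:2101.12589.

\bibitem{ILLLR26} K.~Inami, J.~Li, Y.~Liang, B.~Liu, and F.~Romero Acosta.
On the proof of Falconer distance conjecture.
arXiv:2611.13789.

\bibitem{Liu19} B.~Liu.
An $L^2$-identity and pinned distance problem.
\emph{Geom. Funct. Anal.} 29 (2019), 283--294. arXiv:1802.00350.

\bibitem{Mat87} P.~Mattila.
Spherical averages of Fourier transforms of measures with finite energy;
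dimension of intersections and distance sets.
\emph{Mathematika} 34 (1987), 207--228.

\bibitem{Mat15} P.~Mattila.
\emph{Fourier Analysis and Hausdorff Dimension}.
Cambridge University Press, 2015.

\bibitem{OAI26} OpenAI.
The Falconer distance conjecture in all dimensions.
Preprint, September 2026, github.com/openai/math.

\bibitem{PS00} Y.~Peres and W.~Schlag.
Smoothness of projections, Bernoulli convolutions, and the dimension of exceptions.
\emph{Duke Math. J.} 102 (2000), 193--251.

\bibitem{Ste61} E.~M. Stein.
On limits of sequences of operators.
\emph{Ann. of Math.} 74 (1961), 140--170.

\bibitem{Wol99} T.~Wolff.
Decay of circular means of Fourier transforms of measures.
\emph{Int. Math. Res. Not.} 1999, no.~10, 547--567.

\end{thebibliography}

\end{document}
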